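\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Prym varieties of \'etale cyclic coverings of a hyperelliptic curve:
a short proof for every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $f:C\to H$ be a connected \'etale cyclic covering of degree $n\geq 2$ of a
smooth complex projective hyperelliptic curve of genus $g$, and let $\sigma$
generate its deck group. Its Prym variety $P\subset JC$ is the identity
component of the kernel of the norm map $JC\to JH$. The hyperelliptic
involution lifts to an involution $j$ of $C$, which gives two double coverings
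$f_0:C\to C_0=C/\langle j\rangle$ and $f_1:C\to C_1=C/\langle j\sigma\rangle$.
We study the homomorphism
\[
\psi:JC_0\times JC_1\longrightarrow JC,\qquad (x,y)\longmapsto f_0^*x+f_1^*y .
\]

Ortega \cite[Prop.~2.5]{O} proved that $\psi$ is an isomorphism onto $P$ when
$4\nmid n$, after Mumford \cite{M} for $n=2$ and Ries \cite{R} for odd primes.
Her proof finds the genera of $C_0$ and $C_1$ by counting fixed points, treats
odd $n$ by a torsion argument, and reduces the case $n\equiv2\pmod 4$ to the
odd case with a tower of curves and Kempf's descent lemma.

In this note we deduce the theorem from the identity
$(1+j)-(1+j\sigma)=j(1-\sigma)$. The proof has no cases, no auxiliary curves
and no genus computation, and it shows that \emph{$\psi$ is an isomorphism onto
$P$ for every $n\geq 2$}. This contradicts the assertion of Lange and Ortega
\cite{LO} that $\psi$ fails to be an isomorphism for certain powers of $2$. The
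whole proof is in Section~2. In Section~3 we confirm the result by means of the
polarization and explain the disagreement.

\section{Decomposition of the Prym variety}

Automorphisms of a curve act on its divisors and on its Jacobian by direct
image. We use the following standard facts about a Galois covering
$q:C\to C/G$ and its norm map $N_q$. One has $q^*N_q=\sum_{\gamma\in G}\gamma$,
and $q^*$ has finite kernel. The codifferential of $N_q$ is the pullback of
holomorphic $1$-forms, which identifies the forms on $C/G$ with the
$G$-invariant forms on $C$.

In particular $P$ is the identity component of
$\Ker(1+\sigma+\dots+\sigma^{n-1})$. Its tangent space is therefore the sum of
the eigenspaces of $\sigma$ for the eigenvalues other than $1$, so
$P=\im(1-\sigma)$.

Let $\pi:H\to\PP^1$ be the hyperelliptic covering and $i$ its involution. We
recall the well-known construction of $j$. The covering $f$ is defined by a
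quotient $H_1(H,\ZZ)\to\langle\sigma\rangle$, and $i$ acts on $H_1(H,\ZZ)$ as
$-1$. Hence $i$ lifts to $C$, and every lift conjugates $\sigma$ to
$\sigma^{-1}$. Some lift fixes a point above a Weierstrass point. Its square is
a deck transformation with a fixed point, hence the identity. It follows that
every lift $j$ is an involution and that $C\to\PP^1$ is Galois with group
\[
D_n=\langle j,\sigma\mid j^2=\sigma^n=1,\ \sigma j\sigma=j\rangle .
\]
Fix any lift $j$. For $\nu=0,1$, put $j_\nu=j\sigma^\nu$ and let
$N_\nu:JC\to JC_\nu$ be the norm map of $f_\nu$, so that
$f_\nu^*N_\nu=1+j_\nu$. The quotient maps form a commutative diagram
\[
\xymatrix{
 & C \ar[ld]_{f_0}\ar[d]^{f}\ar[rd]^{f_1} & \\
C_0\ar[rd]_{h_0} & H\ar[d]^{\pi} & C_1\ar[ld]^{h_1}\\
 & \PP^1 &
}
\]

\begin{Pro}\label{surj}
The homomorphism
\[
u:JC\longrightarrow JC_0\times JC_1,\qquad z\longmapsto(N_0z,\,-N_1z)
\]
is surjective.
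\end{Pro}

\begin{proof}
It suffices to show that its codifferential
$(\omega_0,\omega_1)\mapsto f_0^*\omega_0-f_1^*\omega_1$ is injective. If
$f_0^*\omega_0=f_1^*\omega_1$, this form is invariant under $j_0$ and $j_1$,
which generate $D_n$. It thus comes from a holomorphic form on $\PP^1$ and is
zero. So $\omega_0=0$ and $\omega_1=0$.
\end{proof}

\begin{Pro}\label{main}
For every $n\geq2$, the map $\psi$ is an isomorphism of abelian varieties from
$JC_0\times JC_1$ onto $P$.
\end{Pro}

\begin{proof}
We have
\begin{equation}\label{key}
\psi\circ u=(1+j)-(1+j\sigma)=j(1-\sigma)=(\sigma-1)j_1 .
\end{equation}
Since $u$ is surjective, the last expression gives $\im\psi=\im(\sigma-1)=P$.
For the same reason, any element of $\Ker\psi$ can be written $u(z)$ with
$z\in JC$. Then $j(1-\sigma)z=0$ by \eqref{key}, so $\sigma z=z$, and the lemma
below gives $u(z)=0$. Thus $\psi:JC_0\times JC_1\to P$ is a bijective
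homomorphism of complex abelian varieties, hence an isomorphism.
\end{proof}

\begin{Lem}\label{fix}
If $z\in JC$ is fixed by $\sigma$, then $N_\nu z=0$ for $\nu=0,1$.
\end{Lem}

\begin{proof}
Represent $z$ by a divisor $D$ and write $\sigma D-D=\dv(a)$. Let $\sigma$ act
on functions by $\sigma a=a\circ\sigma^{-1}$. The norm
$\prod_{k=0}^{n-1}\sigma^ka$ has divisor zero, so it is constant, and we
rescale $a$ to make it $1$. By Hilbert's Theorem~90, an element of norm $1$ in
the cyclic extension $\mathbb{C}(C)/\mathbb{C}(H)$ has the form $a=b/\sigma b$.
The divisor $D+\dv(b)$ is then $\sigma$-invariant. As $f$ is \'etale, it equals
$f^*E$ for a divisor $E$ of degree $0$ on $H$.

We now have equalities of divisors
\[
f_\nu^*(f_{\nu*}f^*E)=(1+j_\nu)f^*E=f^*(E+iE)=f^*\pi^*\pi_*E
=f_\nu^*(h_\nu^*\pi_*E).
\]
Pullback is injective on divisors, so $N_\nu z$ is the class of
$f_{\nu*}f^*E=h_\nu^*\pi_*E$. This divisor is principal, because $\pi_*E$ has
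degree $0$ on $\PP^1$.
\end{proof}

Proposition~\ref{main} shows in particular that $f_0^*$ and $f_1^*$ embed
$JC_0$ and $JC_1$ in $P$. So $\psi$ is the addition map of these two
subvarieties, which is how it is defined in \cite{O}. Its inverse is explicit:
from $1-\sigma=-(1+j)\sigma+(1+j\sigma)$ we get
\[
\psi^{-1}(z-\sigma z)=(-N_0\sigma z,\ N_1z)\qquad\text{for all } z\in JC .
\]

The descent of $\sigma$-invariant classes to $H$ is classical, and \cite{O}
already combines it with the action of $i$ in the case of odd $n$. Composing an
addition map with a pair of norm maps is also a familiar device; see
\cite{CLR} for commuting involutions. The simplification comes from lifting
$\Ker\psi$ through $u$, by means of \eqref{key}, and applying descent to the
lift rather than to a point of $JC_0\cap JC_1$.

\section{The polarization}

Nothing in this section is needed for the proof above. Let $\Xi$ be the
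restriction to $P$ of the principal polarization of $JC$. It has type
$(1,\dots,1,n,\dots,n)$, with $n$ occurring $g-1$ times
(\cite[Prop.~2.1]{O}, recalled in \cite[\S2]{LO}). The associated isogeny
$\phi_\Xi:P\to\widehat P$ therefore has degree $n^{2(g-1)}$. We use this to
compute $\deg\psi$ a second time, without Lemma~\ref{fix}.

Identify each Jacobian with its dual. The dual of $f_\nu^*$ is $N_\nu$, so the
dual of $\psi:JC_0\times JC_1\to JC$ is $\widehat\psi=(N_0,N_1)$, which differs
from $u$ only by a sign on the second factor. By Proposition~\ref{surj},
$\widehat\psi$ is surjective, so $\psi$ has finite kernel. By \eqref{key},
$\psi$ is then an isogeny onto $P$. As in \cite[\S3]{O}, the polarization
$\psi^*\Xi$ is given by
\[
\phi_{\psi^*\Xi}=\widehat\psi\circ\psi=
\begin{pmatrix}2&N_0f_1^*\\ N_1f_0^*&2\end{pmatrix}.
\]
Taking degrees and using \eqref{key}, we find
\[
(\deg\psi)^2\deg\phi_\Xi=\deg(\widehat\psi\circ\psi)
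=\deg(u|_P)\,\deg\psi=\deg\bigl((1-\sigma)|_P\bigr).
\]
Let $\eta\in JH$ be a point of order $n$ defining $f$, and put
$\zeta=\exp(2\pi\sqrt{-1}/n)$. The eigenspaces of $\sigma$ in $H^0(C,K_C)$ are
the spaces $H^0(H,K_H\otimes\eta^k)$, and by Riemann--Roch they have dimension
$g-1$ for $0<k<n$. So each of $\zeta,\dots,\zeta^{n-1}$ occurs $g-1$ times as
an eigenvalue of $\sigma$ on $T_0P$, and
\[
\deg\bigl((1-\sigma)|_P\bigr)=\prod_{k=1}^{n-1}|1-\zeta^k|^{2(g-1)}
=n^{2(g-1)}=\deg\phi_\Xi .
\]
We obtain $\deg\psi=1$ again, for every $n$.

We finally compare this with \cite{LO}. For $n=2^r$ with $r\geq2$, Theorem~4.1
of the arXiv version states that $\deg\psi=2^{(2^r-2r)(g-1)}$. This agrees with
Proposition~\ref{main} for $n=4$ only. The formula depends on Corollary~4.3 of
that paper, whose proof asserts that two addition maps to $JC$ form a
commutative triangle with an isogeny $\mathrm{id}\times h$. In our notation,
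$h$ is the restriction of $1+j_1$ to an abelian subvariety $A\subset JC$ of
dimension $n(g-1)/4$. Commutativity would give $z+j_1z=z$ for all $z\in A$,
that is, $A=0$. So the triangle does not commute. We have examined the proof
only in the arXiv version. The published version also asserts that $\psi$ is
not always an isomorphism when $n$ is a power of $2$, and
Proposition~\ref{main} rules this out.

\end{document}
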